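\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\oB}{\overline B}
\newcommand{\oX}{\overline X}
\newcommand{\oY}{\overline Y}
\newcommand{\sst}{\mathrm{ss}}
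\newcommand{\gq}{/\!\!/}
\newcommand{\gitlim}{/_{\!\mathrm{Lim}}\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[The GIT-limit of point configurations up to translations]{The GIT-Limit of Point Configurations up to Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"aker assigned a non-reductive GIT-limit to the action of $\Ga$ on $\PP_1^n$ and embedded the normalisation of its main component into the normalisation of an iterated blow-up of $\PP_1^{n-1}$. We prove that this blow-up is already normal, that it is the entire scheme-theoretic limit of the enveloping quotients, and that the non-reductive GIT-limit is exactly its smooth locus. In characteristic different from two, the blow-up is a fine moduli space of curves with a vector field, and it is a Mori Dream Space if and only if $n\le 4$. We also determine the non-reductive GIT-limit for the translations of $\PP_d$ for every $d$. It is always smooth and irreducible, whereas the limit of the enveloping quotients is reducible for $d\ge2$ and $n\ge4$.
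\end{abstract}

\maketitle

\section{Introduction}

This paper is about canonical compactifications of the space of $n\ge2$ points on a line modulo translations. We work over an algebraically closed field $\KK$, of any characteristic unless stated otherwise.

The model case is that of the group $\mathrm{SL}(2,\KK)$. By Kapranov \cite{Ka}, the moduli space $\overline M_{0,n}$ is both the limit of the Mumford quotients of $\PP_1^n$ and an iterated blow-up of $\PP_{n-3}$. For the maximal torus, the Losev-Manin space \cite{LM} plays the same role. Blume and Hille \cite{BH} proved over any base that these two moduli spaces are the full scheme-theoretic inverse limits.

The unipotent subgroup $\Ga$ was treated by B\"aker \cite{Ba}. Every ample class on $\PP_1^n$ gives a projective \emph{enveloping quotient} in the sense of Doran and Kirwan \cite{DK}. The image of the semistable points in it is the \emph{enveloped quotient}. Let $L$ be the inverse limit of the enveloping quotients. It contains the limit $\PP_1^n\gitlim\Ga$ of the enveloped quotients, called the \emph{non-reductive GIT-limit}. The main components of the two limits are the \emph{limit quotients}. For $A\subseteq\{2,\ldots,n\}$ with $|A|\ge2$, B\"aker considers the subscheme $X_A\subseteq\PP_1^{n-1}$ with ideal
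\begin{equation}\label{eq:IA}
 I_A\ :=\ \langle\,T_i^2,\ T_iS_j-T_jS_i;\ i,j\in A\,\rangle .
\end{equation}
Let $\oB_n$ be obtained by blowing up the proper transforms of all $X_A$, in any order in which a set precedes its proper subsets. The main result of \cite{Ba} is that the main component of $L$ and $\oB_n$ have the same normalisation, and that this normalisation contains the normalised non-reductive limit quotient as an open subset.

We show that one need neither normalise nor pass to a component, and we identify the open subset.

\begin{introtheorem}\label{thm:A}
For every $n\ge2$ the following hold.
\begin{enumerate}
\item The variety $\oB_n$ is a normal local complete intersection, independent of the chosen order.
\item There is an isomorphism of schemes $\oB_n\cong L$.
\item Under this isomorphism, $\PP_1^n\gitlim\Ga$ is the smooth locus of $\oB_n$.
\end{enumerate}
\end{introtheorem}

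For $n\ge4$ the smooth locus is smaller than the open set proposed in \cite[Theorem~5.2]{Ba}, so (iii) also corrects that statement; see Remark~\ref{rem:correction}. The next result supplies the modular description, which completes the analogy with $\overline M_{0,n}$.

\begin{introtheorem}\label{thm:B}
Suppose that $\mathrm{char}\,\KK\ne2$.
\begin{enumerate}
\item The variety $\oB_n$ is the fine moduli space of stable $n$-marked curves of genus zero with a nilpotent vector field. The universal curve is $\oB_{n+1}\to\oB_n$.
\item The variety $\oB_n$ is $\QQ$-factorial. Its Cox ring is finitely generated if and only if $n\le4$.
\end{enumerate}
\end{introtheorem}

Both limits are defined in the same way for the group $\Ga^d$ of translations of $\PP_d$. The open embedding of \cite{Ba} extends to all $d$, again without normalisation, but the irreducibility of $L$ does not. We write the coordinates on the factors of $\PP_d^{n-1}$ as $[T_i:S_i]$, where $S_i$ is now a vector of length $d$.

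\begin{introtheorem}\label{thm:C}
Let $d\ge1$ and $n\ge2$.
\begin{enumerate}
\item The non-reductive GIT-limit $\PP_d^n\gitlim\Ga^d$ is a smooth irreducible open subscheme of $L$. It is an open subset of the blow-up of $\PP_d^{n-1}$ in the ideal
\[
 \prod_{2\le i<j\le n}\langle\,T_iT_j,\ T_iS_j-T_jS_i\,\rangle .
\]
It is the union of $(\KK^d)^n/\Ga^d$ and pairwise disjoint smooth prime divisors, one for each partition of $\{1,\ldots,n\}$ into at least $2$ and at most $d+1$ blocks.
\item If $d\ge2$ and $n\ge4$, then $L$ is reducible.
\end{enumerate}
\end{introtheorem}

Other compactifications of configurations modulo translations are known. Ma'u and Woodward \cite{MW} constructed one from scaled marked curves. Closest to Theorem~\ref{thm:B}(i) is Zahariuc's space $\overline P_n$, a local complete intersection and a fine moduli space of curves with a vector field \cite{Za}. From his work we take the idea of encoding translations by a section of the dual of the dualising sheaf. His curves carry an additional point at infinity, and the spaces differ: $\overline P_3$ is smooth and $\oB_3$ is not. For translations together with homotheties, Gallardo and Giansiracusa \cite{GG} identified the Chow quotient of $\PP_d^n$, up to normalisation if $d\ge2$. A reductive counterpart of Theorem~\ref{thm:C}(ii) is due to Hasani, Hedayatzadeh and Hille \cite{HHH}: for nine points in $\PP_2$ modulo projectivities, the inverse limit differs from the Chow quotient.

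Section~\ref{sec:limit} sets up the limits. In Section~\ref{sec:nested} we find local equations for every stage of the blow-up. These are used in Section~\ref{sec:main} to lift points of $L$ with values in local rings through the blow-ups, which proves Theorem~\ref{thm:A}. Sections~\ref{sec:moduli} and~\ref{sec:cox} contain the proof of Theorem~\ref{thm:B}, and Section~\ref{sec:Pd} that of Theorem~\ref{thm:C}.

\tableofcontents

\section{The GIT-limit for translations}\label{sec:limit}

We spell out the construction of \cite[Section~2]{Ba} for translations of $\PP_d$ and prove three lemmas on it. Set $N:=\{1,\ldots,n\}$ and $\Omega:=\QQ_{\ge0}^n$, with interior $\Omega^\circ$. For $I\subseteq N$ we write $e_I:=\sum_{i\in I}e_i$ and $w(I):=\sum_{i\in I}w_i$. Points are closed points unless a ring of values is specified.

Let $\oX$ be the space of $(d+1)\times n$ matrices with columns $(\tau_i,u_i)\in\KK\times\KK^d$. An element $a\in\Ga^d$ acts by $u_i\mapsto u_i+\tau_ia$. The invariant algebra $R$ is $\ZZ^n$-graded, so $H:=(\KK^*)^n$ acts on $\oY:=\Spec R$. Let $\kappa\colon\oX\to\oY$ be the canonical morphism.

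The group $\Ga^d$ is the stabiliser in $\mathrm{SL}(d+1,\KK)$ of $d$ independent vectors, and the dependent $d$-tuples have codimension two. The transfer principle \cite{Gr} therefore identifies $R$ with the algebra of $\mathrm{SL}(d+1,\KK)$-invariants of $n+d$ vectors. By the first fundamental theorem \cite{DP1}, $\oY$ is the affine cone over $\mathrm{Gr}(d+1,n+d)$, and $R$ is generated by the minors, of all sizes, which involve the row $(\tau_1,\ldots,\tau_n)$. A minor with column set $I$ has degree $e_I$.

The \emph{orbit cone} $\sigma(y)$ of $y\in\oY$ is spanned by the degrees of the generators that do not vanish at $y$, see \cite{BeH}. For $w\in\Omega$ we have
\[
 \oY^{\sst}(w)=\{y;\ w\in\sigma(y)\},\qquad
 X_w:=\oY^{\sst}(w)\gq H=\Proj\bigoplus_{k\ge0}R_{kw}.
\]
We denote the image of $y$ in $X_w$ by $[y]_w$. For general $w$ the fibres of the quotient map are orbits. Inclusions of semistable sets induce transition maps between the quotients, and we define the projective scheme
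\[
 L\ :=\ \varprojlim_{w\in\Omega^\circ}X_w .
\]
The non-reductive GIT-limit $\PP_d^n\gitlim\Ga^d$ consists of those $\xi\in L$ for which every component $\xi_w$ is the image of a point of $\kappa(\oX)\cap\oY^{\sst}(w)$. The affine space $V:=(\KK^d)^n/\Ga^d$ is the open subset $\tau_1\cdots\tau_n\neq0$ of each of these $X_w$, and hence of $L$. The limit quotients are the closures of $V$ in the two limits.

There are only finitely many orbit cones. Hence there is a transition map $X_{w'}\to X_w$ whenever $w'$ is close enough to $w$, and the quotients along a line segment are linked by a finite zigzag of such maps. For $w$ in the boundary of $\Omega$ we may thus define $\xi_w$ as the image of $\xi_{w'}$ for any nearby $w'\in\Omega^\circ$.

From now on $\OO$ denotes a noetherian local $\KK$-algebra with residue field $\KK$. For $y\in\oY(\OO)$ let $\sigma(y)$ be the orbit cone of its reduction modulo the maximal ideal. We say that $y$ \emph{represents} $\xi\in L(\OO)$ if $[y]_w=\xi_w$ for all $w\in\sigma(y)$. For an argument like the following one on the level of closed points, compare \cite[Proposition~3.10]{HHH}.

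\begin{lemma}\label{lem:represent}
If $\sigma(y)$ has full dimension and $[y]_w=\xi_w$ holds for one interior point $w$ of $\sigma(y)$, then $y$ represents $\xi$.
\end{lemma}

\begin{proof}
Let $g$ be the product of the generators which are units at $y$. For every interior point $w$, some multiple of $w$ is the degree of a monomial involving exactly these generators. So $\Spec(R_g)_0$ is an open subset of $X_w$, its preimage is $\oY_g$, and $[y]_w$ factors through it. A transition map between two such quotients is an isomorphism over this open subset. Hence the equality passes along any segment in the interior of $\sigma(y)$. It passes to the boundary by a further transition map.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $w$ lie in the interior of $\lambda_i:=\cone(e_i,\,e_i+e_j;\ j\ne i)$. Then $X_w\cong\PP_d^{n-1}$ by means of
\[
 \delta_{ij}\ :=\ [\tau_i\tau_j:\tau_iu_j-\tau_ju_i],\qquad j\ne i .
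\]
Moreover, $\oY_{\tau_i}$ is contained in $\kappa(\oX)$.
\end{lemma}

\begin{proof}
On $\oX_{\tau_i}$ there is a unique translation making $u_i$ zero. This gives the last assertion, and shows that $R_{\tau_i}$ is the polynomial ring over $\KK[\tau_i^{\pm1}]$ in the displayed coordinates. Its part of degree $kw$ consists of the forms of multidegree $(kw_j)_{j\neq i}$, multiplied by a power of $\tau_i$. The exponent is non-negative because $w_i>\sum_{j\ne i}w_j$. So this part equals $R_{kw}$.
\end{proof}

On $V$, the map $\delta_{ij}$ is the difference $x_j-x_i$ of the points $x_j:=u_j/\tau_j$ and $x_i:=u_i/\tau_i$. The coordinates of the introduction are $[T_j:S_j]=\delta_{1j}$.

\begin{lemma}\label{lem:retract}
Let $W$ be a variety birational to $V$, and let $\psi\colon W\to L$ be a morphism extending the birational map. Suppose that $\Spec\OO_{L,x}\to L$ factors through $\psi$, with the closed point going to $b\in W$. Then $\psi^*\colon\OO_{L,x}\to\OO_{W,b}$ is an isomorphism.
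\end{lemma}

\begin{proof}
The map $\psi^*$ has a left inverse $\rho$. Its image contains a local ring of some $X_w$ with $w\in\Omega^\circ$, so it has the same field of fractions as $\OO_{W,b}$. Thus every non-zero ideal of $\OO_{W,b}$ contains a non-zero element of the image. This forces $\ker\rho=0$.
\end{proof}

\section{Nested sets and blow-ups}\label{sec:nested}

In Sections~\ref{sec:nested} to~\ref{sec:cox} we have $d=1$. The aim of this section is Theorem~\ref{thm:A}(i). We use coordinates attached to nested sets, in the manner of De Concini and Procesi \cite{DP2}, with one equation for each member of the nested set.

Put $N_2:=\{2,\ldots,n\}$, $Z_0:=\PP_1^{n-1}$ and $t_i:=T_i/S_i$. We use \eqref{eq:IA} for all non-empty $A\subseteq N_2$. For any $a\in A$, the ideal $I_A$ is generated near $X_A$ by $t_a^2$ and the $t_i-t_a$ with $i\in A$.

Enumerate the non-empty subsets of $N_2$ as $A_1,\ldots,A_s$ so that each precedes its proper subsets and the singletons come last. Let $Z_k\to Z_{k-1}$ be the blow-up of the proper transform of $X_{A_k}$. For $F\in\{A_1,\ldots,A_k\}$ let $E_F$ be the pullback to $Z_k$ of the corresponding exceptional Cartier divisor. The centres belonging to singletons will turn out to be Cartier divisors, so that $Z_s=\oB_n$.

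\begin{construction}\label{con:chart}
Let $\TT$ be a set of non-empty subsets of $N_2$, any two of which are disjoint or comparable. We call the elements of $\TT\cup\{N\}$ \emph{vertices} and the elements of $N_2$ \emph{marks}. The \emph{parent} $F^+$ of $F\in\TT$ is the smallest vertex properly containing $F$. The parent $i^+$ of a mark is the smallest vertex containing $i$. We speak of \emph{children} accordingly, and we distinguish the mark $i$ from the vertex $\{i\}$.

Take variables $y_F,q_F,c_F$ for $F\in\TT$ and $y_i$ for $i\in N_2$. If $i^+=N$, then $y_i$ ranges over $\PP_1$. All other variables range over $\KK$. Starting from $r_N:=1$ and $m_N:=c_N:=0$, set
\begin{equation}\label{eq:rec}
 r_F:=r_{F^+}q_F,\qquad m_F:=m_{F^+}+r_{F^+}y_F ,
\end{equation}
and put $f_D(z):=c_D+2m_Dz+r_Dz^2$ for every vertex $D$. A \emph{chart of type $\TT$} is a scheme $W$ defined by the following conditions for all $F\in\TT$.
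\begin{itemize}
\item[(C1)] $q_Fc_F=f_{F^+}(y_F)$.
\item[(C2)] $y_F\ne y_\alpha$ for every child $\alpha\neq F$ of $F^+$.
\item[(C3)] $y_\alpha=0$ for one chosen child $\alpha$ of $F$. In addition, one chooses either the equation $c_F=1$ or the equation $y_\beta=1$ for a second child $\beta$ of $F$.
\end{itemize}
Thus $W$ is cut out by the $|\TT|$ equations (C1) in a smooth variety of dimension $n-1+|\TT|$. For a mark $i$ contained in a vertex $D$ define $z_i^D$ recursively by
\[
 z_i^{i^+}:=y_i,\qquad z_i^{F^+}:=y_F+q_Fz_i^F .
\]
We map $W$ to $Z_0$ by $t_i:=z_i^N$. Induction from the vertex $N$ gives
\begin{equation}\label{eq:ident}
 t_i=m_D+r_Dz_i^D,\qquad m_D^2=r_Dc_D,\qquad r_Df_D(z)=(m_D+r_Dz)^2 .
\end{equation}
\end{construction}

Geometrically, $z=(t-m_D)/r_D$ is a magnified coordinate near the points of $D$, and $f_D(z)\partial_z$ is the vector field $t^2\partial_t$ in this coordinate.

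A point of $W$ is \emph{central} if all $q_F$ vanish at it. A \emph{loose cluster} of a central point at the vertex $D$ is a non-empty set of the form $\{i;\ i^+=D,\ y_i=z\}$, where $z\in\KK$ and $f_D(z)=0$. Let $\nu(\TT)$ be the number of non-minimal elements of $\TT$.

\begin{lemma}\label{lem:central}
Let $b$ be a central point of a chart $W$ of type $\TT$.
\begin{enumerate}
\item If $\TT\ne\emptyset$, then $\TT$ has a unique maximal element $M$. At $b$ we have $r_F=m_F=0$ for all $F\in\TT$. On central points, (C1) amounts to $y_M=0$ and $c_F=0$ for all non-minimal $F$. The central locus has dimension $n-2-\nu(\TT)$.
\item Let $a\in A\subseteq N_2$, and let $D$ be the smallest vertex containing $A$. If $A$ lies in a loose cluster, then
\[
 I_A\OO_{W,b}\ =\ r_D\cdot\langle\,f_D(y_a),\ y_i-y_a;\ i\in A\setminus\{a\}\,\rangle .
\]
Otherwise $I_A\OO_{W,b}=\langle r_D\rangle$.
\end{enumerate}
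\end{lemma}

\begin{proof}
For a maximal $M$ the equation (C1) reads $q_Mc_M=y_M^2$. So $y_M=0$ at $b$, and $M$ is unique by (C2). By \eqref{eq:rec} and \eqref{eq:ident} we have $r_F=m_F=0$, so $f_F$ is the constant $c_F$. After (C3) there remain $n-1$ of the variables $y,c$, and (i) follows.

In (ii), if $t_i(b)=\infty$ for some $i\in A$, then $D=N$ and $I_A\OO_{W,b}$ is the unit ideal. Otherwise \eqref{eq:ident} gives
\[
 I_A\OO_{W,b}=r_D\cdot\langle\,f_D(z_a^D),\ z_i^D-z_a^D;\ i\in A\,\rangle .
\]
If the second factor is a proper ideal, then all children of $D$ meeting $A$ have the same $y$-value at $b$, and this value is a zero of $f_D$. If one of these children were a vertex, it would contain $A$ by (C2), contrary to the choice of $D$. So they are all marks, and $A$ lies in a loose cluster.
\end{proof}

Call a central point \emph{$k$-admissible} if $\TT\subseteq\{A_1,\ldots,A_k\}$ and none of $A_1,\ldots,A_k$ is a loose cluster.

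\begin{proposition}\label{pro:charts}
For $0\le k\le s$ the following hold.
\begin{enumerate}
\item Up to isomorphism over $Z_0$, the germs of $Z_k$ are exactly the germs of charts at $k$-admissible points. In such a germ, $E_F$ has equation $q_F=0$ if $F\in\TT$, and is empty otherwise.
\item Let $k<s$ and $a\in A:=A_{k+1}$. The proper transform of $X_A$ contains a $k$-admissible point if and only if $A$ is a loose cluster, say at $D$. It is then defined by the regular sequence formed by $f_D(y_a)$ and the $y_i-y_a$ with $i\in A\setminus\{a\}$.
\item The variety $Z_k$ is the blow-up of $Z_0$ in the ideal $I_{A_1}\cdots I_{A_k}$.
\end{enumerate}
\end{proposition}

The isomorphisms in (i) are unique, as $Z_k\to Z_0$ is birational. Moreover, the \emph{type} $\TT=\{F;\ b\in E_F\}$ of a point $b\in Z_k$ does not depend on the chart.

\begin{proof}
For $k=0$ the assertions (i) and (iii) are trivial. Assume them for $k$. Then $Z_k$ is a local complete intersection, hence Cohen-Macaulay.

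We first prove (ii). All proper supersets of $A$ are among $A_1,\ldots,A_k$, so a loose cluster containing $A$ equals $A$. By Lemma~\ref{lem:central}(ii) we can write
\begin{equation}\label{eq:total}
 I_A\OO_{Z_k}\ =\ J\cdot\OO_{Z_k}\Big(-\sum_{F\supsetneq A}E_F\Big),
\end{equation}
where the ideal sheaf $J$ has the zero set and the $|A|$ local generators stated in (ii). Off the divisors $E_F$, the scheme $V(J)$ is an open part of $X_A$ and has codimension $|A|$.

Now consider the points of $V(J)$ of a fixed type $\TT\ne\emptyset$. Here $D\ne N$, because the only zero of $f_N$ is occupied by $y_M$. At most one of the $y_i$ with $i\in A$ is fixed by (C3). So the equations $y_i=y_a$ impose $|A|-1$ independent conditions on the central locus. If $D$ is minimal, then $f_D(y_a)=c_D=0$ is one further condition. If it is not, then $\nu(\TT)\ge1$. In both cases these points form a set of dimension at most $n-2-|A|$.

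It follows that the generators of $J$ form a regular sequence. Hence $V(J)$ is Cohen-Macaulay of pure dimension $n-1-|A|$, and none of its associated points lies on an $E_F$. So $V(J)$ is the scheme-theoretic closure of its part off the $E_F$, which is the proper transform. This proves (ii), and \eqref{eq:total} gives (iii) for $k+1$.

It remains to prove (i) for $k+1$. The $k$-admissible points off $V(J)$ are exactly the $(k+1)$-admissible points with $A\notin\TT$. At a point $b\in V(J)$, choose $a\in A$ such that no other $y_i$ with $i\in A$ is fixed by (C3), and rename $y_a$ as $y_A$. The blow-up of our regular sequence is covered by the schemes
\begin{equation}\label{eq:subst}
 f_D(y_A)=q_Ac_A,\qquad y_i=y_A+q_Ay_i'\quad(i\in A),
\end{equation}
where $y_a'=0$ and either $c_A$ or one of the other $y_i'$ is set equal to $1$. Near the fibre over $b$, these are charts of type $\TT\cup\{A\}$, and the exceptional divisor is $q_A=0$. The points over $b$ are central. Their loose clusters are loose clusters of $b$ other than $A$, or proper subsets of $A$. So they are $(k+1)$-admissible.

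Conversely, take a $(k+1)$-admissible point whose type contains $A$. All children of $A$ are marks. Thus \eqref{eq:subst} maps the point to a $k$-admissible point with loose cluster $A$, and its germ is one of those just found.
\end{proof}

\begin{corollary}\label{cor:sing}
A point of $\oB_n$ of type $\TT$ is smooth if and only if $|\TT|\le1$. The singular locus has codimension at least two.
\end{corollary}

\begin{proof}
Points of $Z_s=\oB_n$ have no loose clusters, so $c_F\ne0$ for minimal $F$. If $\TT=\{M\}$, the only equation is $q_Mc_M=y_M^2$, and the point is smooth. If $|\TT|\ge2$, then $q_M=c_M=y_M=0$. So the differential of this equation vanishes, and the tangent space has dimension at least $n$. In this case $\nu(\TT)\ge1$, and Lemma~\ref{lem:central}(i) bounds the dimension of the set of such points by $n-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
By Proposition~\ref{pro:charts}, $\oB_n$ is a local complete intersection and equals the blow-up of $\prod_AI_A$. It is normal by Corollary~\ref{cor:sing} and Serre's criterion.
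\end{proof}

\section{The GIT-limit as blow-up}\label{sec:main}

We now prove the rest of Theorem~\ref{thm:A}. In the first step we construct a morphism $\oB_n\to L$. In the second we show that every $\OO$-valued point of $L$ lifts along it.

It is convenient to replace $R$ by its subalgebra $R'$ of elements of even total degree. This changes neither the quotients $X_w$ nor the proof of Lemma~\ref{lem:represent}. The algebra $R'$ is generated by the elements
\[
 p_{ij}:=\tau_iu_j-\tau_ju_i,\qquad s_{ij}:=\tau_i\tau_j\qquad(i,j\in N),
\]
both of degree $e_i+e_j$.

\subsection*{Step 1}
Fix a point $b\in Z_k$, a chart at $b$ and a vertex $D$. For all marks $i$ consider the rational function $z_i^D=(t_i-m_D)/r_D$, and set $z_1^D:=\infty$. If $i\notin D$, then $1/z_i^D$ is regular and vanishes at $b$. Indeed, let $F$ be the smallest vertex containing $i$ and $D$. Then $r_F/(t_i-m_D)$ is regular at $b$ by (C2), and $r_D/r_F$ vanishes there.

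Near $b$ we may therefore write $z_i^D=[\zeta_i:\eta_i]$ with regular functions without common zero. We take $(\zeta_1,\eta_1)=(1,0)$, and $\eta_i=1$ whenever $z_i^D(b)$ is finite. Define a morphism $\gamma_D$ from a neighbourhood of $b$ to $\Spec R'$ by
\[
 p_{ij}=\zeta_i\eta_j-\zeta_j\eta_i,\qquad
 s_{ij}=r_D\zeta_i\zeta_j+m_D(\zeta_i\eta_j+\zeta_j\eta_i)+c_D\eta_i\eta_j .
\]
Over an extension of the function field, these are the values of the generators at the columns $r_D^{-1/2}(r_D\zeta_i+m_D\eta_i,\eta_i)$, which are proportional to $(1,0),(t_2,1),\ldots,(t_n,1)$. So $\gamma_D$ is well defined. Moreover, for $w\in\Omega^\circ$ in the cone $\sigma_D:=\sigma(\gamma_D(b))$, the birational map $Z_k\dashrightarrow X_w$ is regular at $b$ and is given by $[\gamma_D]_w$.

A \emph{cluster} at $D$ is a non-empty set consisting of all $i\in N$ for which $z_i^D(b)$ is a given zero of the binary form $r_D\zeta^2+2m_D\zeta\eta+c_D\eta^2$ at $b$. By Lemma~\ref{lem:central}(i), the clusters at $D$ are the set $N\setminus D$ (if $D\ne N$), the children of $D$ in $\TT$, and the loose clusters at $D$.

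\begin{lemma}\label{lem:cones}
The cone $\sigma_D$ has full dimension, and
\[
 \sigma_D=\{w\in\Omega;\ 2w(Q)\le w(N)\text{ for every cluster $Q$ at }D\}.
\]
For $b\in\oB_n$ the cones $\sigma_D$ cover $\Omega$.
\end{lemma}

\begin{proof}
The generators $p_{ij}$ and $s_{ij}$ both vanish at $\gamma_D(b)$ exactly if $i$ and $j$ lie in a common cluster. This gives one inclusion. Conversely, let $w$ be integral with $w(N)=2h$ even, and let it satisfy the inequalities. List each $i$ exactly $w_i$ times, keeping the elements of each cluster together. Pairing the $l$-th entry with the $(l+h)$-th writes $w$ as a sum of degrees of non-vanishing generators.

The cone has full dimension if some index lies in no cluster, or if there are at least three clusters. The former holds if $D=N$ or $c_D(b)\ne0$. Otherwise (C3) gives clusters at $0$, $1$ and $\infty$.

Let $b\in\oB_n$ and $w\in\Omega$. The vertices $F$ with $2w(F)>w(N)$ form a chain. Let $D$ be its smallest element, or $D=N$ if $w=0$. As there are no loose clusters, $w$ lies in $\sigma_D$.
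\end{proof}

So all the birational maps $\oB_n\dashrightarrow X_w$ are morphisms. They commute with the transition maps because $\oB_n$ is integral. This defines $\psi\colon\oB_n\to L$.

\subsection*{Step 2}
The key point is that each blow-up is, locally, a base change of a single transition map. Let $A:=A_{k+1}$ and $a\in A$, and put
\[
 \ell(w):=\tfrac12\big(w(A)-w(N\setminus A)\big).
\]
Choose $w_0\in\Omega^\circ$ with $\ell(w_0)=0$, and set $w':=w_0+\varepsilon e_a$ with $\varepsilon>0$ sufficiently small.

\begin{proposition}\label{pro:wall}
Suppose that $A$ is a loose cluster of $b\in Z_k$ at the vertex $D$. Then $w_0\in\sigma_D$, and the preimage in $Z_{k+1}$ of a small neighbourhood $W$ of $b$ is $W\times_{X_{w_0}}X_{w'}$.
\end{proposition}

\begin{proof}
Let $g$ be the product of all $p_{ij}$ with $i\in A$ and $j\notin A$. It does not vanish at $\gamma_D(b)$. The degrees of its factors generate the cone $\Omega\cap\ker\ell$ and the lattice $\ZZ^n\cap\ker\ell$. Hence $w_0\in\sigma_D$, and $W$ maps to the open subset $U:=\Spec(R'_g)_0$ of $X_{w_0}$.

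Consider the following elements of $R'_g$ of degree $2e_a$:
\[
 \theta_a:=s_{aa},\qquad \theta_i:=p_{ia}\,p_{1a}/p_{1i}\quad(i\in A\setminus\{a\}).
\]
The generators of $R'$ on whose degree $\ell$ is positive are the $p_{ij}$ and $s_{ij}$ with $i,j\in A$. They lie in the ideal of $R'_g$ generated by the $\theta_i$, because of the relations
\[
 p_{1a}p_{ij}=p_{1i}p_{aj}-p_{1j}p_{ai},\qquad
 p_{1a}\tau_i=p_{1i}\tau_a+p_{ia}\tau_1 .
\]
By induction on $l$, the $\theta_i$ therefore generate $\bigoplus_{l\ge0}(R'_g)_{2le_a}$ over $(R'_g)_0$. A point with $g\neq0$ is $w'$-semistable exactly if $\ell$ takes a positive value on its orbit cone, that is, if some $\theta_i$ is non-zero at it. So the preimage of $U$ in $X_{w'}$ is the $\Proj$ of this algebra. It is a closed subscheme of $U\times\PP_{|A|-1}$, with homogeneous coordinates $\Theta_i$ corresponding to the $\theta_i$.

The cone $\sigma_D$ has full dimension and lies in $\{\ell\le0\}$. So some generator with $\ell=-1$ is non-zero at $\gamma_D(b)$. Multiplying it by a unit of $R'_g$, we obtain an element $h$ of degree $-2e_a$, and we may assume that $\gamma_D^*h$ is invertible on $W$. The equations $(h\theta_i)\Theta_j=(h\theta_j)\Theta_i$ hold on the preimage of $U$. Hence the fibre product is a closed subscheme of
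\[
 \{(\gamma_D^*\theta_i)\,\Theta_j=(\gamma_D^*\theta_j)\,\Theta_i;\ i,j\in A\}\ \subseteq\ W\times\PP_{|A|-1}.
\]
Now $\gamma_D^*\theta_a=f_D(y_a)$ and $\gamma_D^*\theta_i=y_i-y_a$ form the regular sequence of Proposition~\ref{pro:charts}(ii). So the displayed scheme is the preimage of $W$ in $Z_{k+1}$. It is integral and birational to $W$. The fibre product dominates $W$, so it is the whole of this scheme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Let $\xi\in L(\OO)$. We construct by induction points $\beta_k\in Z_k(\OO)$, and charts at their reductions $b_k$, such that $\gamma_D(\beta_k)$ represents $\xi$ for every vertex $D$.

For $\beta_0$ take $\xi_w\in Z_0(\OO)$ with $w$ in the interior of $\lambda_1$, see Lemma~\ref{lem:corner}. Since $\lambda_1\subseteq\sigma_N$, Lemma~\ref{lem:represent} shows that $\gamma_N(\beta_0)$ represents $\xi$.

If $A=A_{k+1}$ is not a loose cluster of $b_k$, then $\beta_k$ lifts with the same chart. Suppose that $A$ is a loose cluster at $D$. Then $[\gamma_D(\beta_k)]_{w_0}=\xi_{w_0}$. By Proposition~\ref{pro:wall}, the pair $(\beta_k,\xi_{w'})$ is a point $\beta_{k+1}\in Z_{k+1}(\OO)$. We use a chart \eqref{eq:subst} at its reduction. For the old vertices the maps $\gamma_F$ are pulled back from $Z_k$, so there is nothing to check. The cone $\sigma_A$ of the new vertex has full dimension, lies in $\{\ell\ge0\}$ and contains $\Omega\cap\ker\ell$. So $w'$ is an interior point of it. By construction $[\gamma_A(\beta_{k+1})]_{w'}=\xi_{w'}$, and Lemma~\ref{lem:represent} completes the induction.

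At $b_s$ the cones $\sigma_D$ cover $\Omega$, so $\psi(\beta_s)=\xi$. Apply this to $\OO=\OO_{L,x}$ for each $x\in L$. We find that $\psi$ is surjective and, by Lemma~\ref{lem:retract}, that $\psi^*$ identifies every $\OO_{L,x}$ with a local ring of $\oB_n$. Hence $L$ is integral and the birational inverse of $\psi$ is regular everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
Let $b\in\oB_n$ have type $\TT$. If $|\TT|\le1$, then for each vertex $D$ some $s_{ii}$ is non-zero at $\gamma_D(b)$. By Lemma~\ref{lem:corner}, each $\gamma_D(b)$ then comes from $\kappa(\oX)$. As the cones $\sigma_D$ cover $\Omega$, the point $\psi(b)$ lies in the non-reductive GIT-limit.

If $|\TT|\ge2$, then $r_M=m_M=c_M=0$ at $b$, so all $s_{ii}$ vanish at $\gamma_M(b)$. For general $w\in\sigma_M$, the fibre of $\oY^{\sst}(w)$ over $\psi(b)_w$ is thus a single orbit on which all $\tau_i$ vanish. The only point of $\kappa(\oX)$ with this property is the vertex of $\oY$, which is unstable. So $\psi(b)$ is not in the non-reductive GIT-limit. Now apply Corollary~\ref{cor:sing}.
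\end{proof}

\begin{remark}\label{rem:correction}
The procedure of \cite[Theorem~5.2]{Ba} imposes the condition of lying in the enveloped quotient for one chamber, and removes only points over $X_{N_2}$. For $n\ge4$ this does not suffice. The points of type $\{\{3,4\},\{3\},\{4\}\}$ have $t_2\ne0$ and are not removed. They are singular, and so do not belong to $\PP_1^n\gitlim\Ga$.
\end{remark}

\section{The GIT-limit as moduli space}\label{sec:moduli}

In this section and the next we assume $\mathrm{char}\,\KK\ne2$. Let $C\to S$ be a flat proper family of connected nodal curves of genus zero. By a \emph{contraction} we mean an $S$-morphism $z\colon C\to\PP_1\times S$ of degree one on every fibre. It satisfies $z_*\OO_C=\OO_{\PP_1\times S}$, see \cite[\S1]{Kn}. A section $v$ of $\omega_{C/S}^\vee$ acts on $\OO_C$ as a derivation. So it induces a vector field $(c+2mz+rz^2)\partial_z$ on $\PP_1\times S$, with \emph{discriminant} $m^2-rc$.

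\begin{definition}
A \emph{stable $n$-marked curve with a nilpotent vector field} is such a family, together with sections $p_1,\ldots,p_n$ of its smooth locus and a section $v$ of $\omega_{C/S}^\vee$, subject to the following conditions.
\begin{enumerate}
\item The section $v$ vanishes nowhere along the $p_i$. The $p_i$ may meet each other.
\item Every component of a fibre contains a marked point or at least three nodes.
\item The discriminant vanishes for the contractions defined, locally on $S$, by $\OO_C(p_1)$.
\end{enumerate}
\end{definition}

We will see that the discriminant is the same for all contractions, so the definition is symmetric in the markings. Theorem~\ref{thm:B}(i) asserts that $\oB_n$ represents the functor of isomorphism classes of these objects on schemes of finite type over $\KK$.

We need two standard facts over a local base $\OO$, see \cite{Kn,BM}. First, a line bundle on $C$ is determined by its degrees on the components of the closed fibre. If these are non-negative, it is globally generated, and its sections form a free module compatible with base change. Second, three disjoint sections of the smooth locus define a contraction, namely the stabilisation of the three-pointed curve.

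Let $\TT$ be as in Construction~\ref{con:chart}. Take $y_F,q_F\in\OO$ such that the $q_F$ are non-units and the $y_F$ of vertices with a common parent have distinct reductions. In a product of lines with coordinates $z_D$, one for each vertex, define $C(y,q)$ by the bihomogeneous forms of the equations
\begin{equation}\label{eq:curve}
 z_{F^+}=y_F+q_Fz_F,\qquad F\in\TT .
\end{equation}
Its closed fibre is the nodal tree of lines in which the point $z_F=\infty$ is glued to $z_{F^+}=y_F$. So $C(y,q)$ is a relative complete intersection, and hence flat over $\OO$.

\begin{lemma}\label{lem:node}
Let $v$ be a section of $\omega^\vee$ on $C(y,q)$, inducing the vector fields $f_D(z_D)\partial_{z_D}$ with $f_D=c_D+2m_Dz+r_Dz^2$. Then \eqref{eq:rec} and {\rm(C1)} hold. In particular, all $f_D$ have the same discriminant.
\end{lemma}

\begin{proof}
Near the node belonging to $F$ the curve is $xu=q_F$, where $x=z_{F^+}-y_F$ and $u=1/z_F$. Write $v=\phi\cdot(x\partial_x-u\partial_u)$. Applying $v$ to $x$ and $u$ gives
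\[
 \phi x=f_{F^+}(y_F+x),\qquad \phi u=c_Fu^2+2m_Fu+r_F .
\]
Every element of the completed local ring has a unique expansion in $1,x,x^2,\ldots,u,u^2,\ldots$ with coefficients in the completion of $\OO$. Comparing coefficients, we obtain
\begin{equation}\label{eq:phi}
 \phi=c_Fu+2m_F+r_{F^+}x
\end{equation}
together with \eqref{eq:rec} and (C1). These equations preserve $m^2-rc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
We first construct the family. By Proposition~\ref{pro:charts}(iii), $\oB_{n+1}$ is the blow-up of $\oB_n\times\PP_1$ in the product of the ideals $I_{A\cup\{n+1\}}$ with $\emptyset\ne A\subseteq N_2$. Write $t=T/S$ for the last coordinate and work over $\OO_{\oB_n,b}$. By Lemma~\ref{lem:central}(ii), the non-trivial ones among these ideals are the $\langle T-m_DS,\,r_DS\rangle$ with $D\in\TT$. So the blow-up is the closure of the graph of the functions $z_D=(t-m_D)/r_D$. By flatness this closure is $C(y,q)$.

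The rational sections $t=\infty$ and $t=t_i$ extend to the sections $p_i=(z_i^D)_D$, which avoid the nodes by (C2). The rational section $v:=t^2\partial_t=f_D(z_D)\partial_{z_D}$ of $\omega^\vee$ is regular, being given by \eqref{eq:phi} at the nodes. It does not vanish at any $p_i$, since there are no loose clusters. A vertex in $\TT$ with no mark among its children has at least two children in $\TT$. Thus $\oB_{n+1}\to\oB_n$ is a stable marked curve with a nilpotent vector field.

Now let $(C,p_i,v)$ be such a curve over $\OO$. Label the component of the closed fibre containing $p_1$ by $N$. Label every other component by the set of marks lying on it or beyond it, as seen from $p_1$. By stability the labels are distinct and non-empty, and they are the vertices of a set $\TT$ as in Construction~\ref{con:chart}.

For each vertex $D$ there is a contraction $z_D$ of degree one on the component $D$. We use $\OO_C(p_i)$ if the component contains $p_i$, and otherwise three marked points in different branches at $D$. If we require $z_D(p_1)=\infty$, then $z_D$ is unique up to an affine substitution.

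The forms of bidegree $(1,1)$ in $(z_{F^+},z_F)$ map onto the module of sections of the corresponding line bundle on $C$, as one checks on the closed fibre. This module is free of rank three, so there is one relation. It holds at $(\infty,\infty)$, and its reduction shows that it has the form \eqref{eq:curve} with $q_F$ a non-unit. The resulting morphism $C\to C(y,q)$ is an isomorphism on the closed fibre. By properness and flatness it is an isomorphism. Put $y_i:=z_{i^+}(p_i)$.

We now fix the affine substitutions. The field $v$ is non-zero at $p_1$ and has discriminant zero, so there is a unique choice of $z_N$ with $f_N=z^2$. By Lemma~\ref{lem:node}, the reduction of $f_F$ is constant for $F\in\TT$. If a mark is a child of $F$, then $c_F$ is a unit. Otherwise $F$ has two children at different positions. So we can choose equations (C3), depending only on the closed fibre, which determine the $z_F$ uniquely, starting with the minimal $F$. We obtain an $\OO$-valued point of a chart whose reduction is central without loose clusters. By Proposition~\ref{pro:charts}(i) this is a point $\Phi(C)\in\oB_n(\OO)$.

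The pullback of our family along $\Phi(C)$ is $(C,p_i,v)$, because $p_i$ is determined by $y_i$, and $v$ is determined by the $f_D$. The uniqueness of the $z_D$ shows that $(C,p_i,v)$ has no non-trivial automorphisms, and that $\Phi$ commutes with local homomorphisms. Applied to our family over $\OO_{\oB_n,b}$, the map $\Phi$ gives a morphism $\Spec\OO_{\oB_n,b}\to\oB_n$ over $Z_0$, which must be the canonical one. So $\Phi$ is inverse to taking pullbacks. For a base $S$ of finite type, the morphisms and isomorphisms found over the local rings extend to neighbourhoods, and they glue by uniqueness.
\end{proof}

\section{The Cox ring}\label{sec:cox}

We deduce Theorem~\ref{thm:B}(ii) from the following description. Use the coordinates $x_i=1/t_i$, $i\in N_2$, on $V$. For $f\in\KK[V]$ let $\deg_Af$ be the degree of $f(x+\mu e_A)$ in the variable $\mu$.

\begin{proposition}\label{pro:cox}
The variety $\oB_n$ is $\QQ$-factorial with Cox ring
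\[
 \mathcal R_n\ =\ \bigoplus_{(k_A)}\ \{f\in\KK[V];\ \deg_Af\le k_A\text{ for all }A\},
\]
where the integers $k_A$ are indexed by the non-empty $A\subseteq N_2$. For $n\ge4$ this ring is isomorphic to the Cox ring of the blow-up of $\PP_{n-2}$ in the points $[e_A]$.
\end{proposition}

\begin{proof}
The points of type $\emptyset$ form $V$. The points of type $\{A\}$ form a non-empty open subset of a projective bundle over the irreducible centre belonging to $A$. Let $\Delta_A$ be their closure. All other types have codimension at least two. So the $\Delta_A$ are the prime divisors in the complement of the affine space $V$, and they form a basis of the class group.

At a point of type $\{A\}$ we may rescale to the chart with $c_A=1$ and $y_a=0$ for some $a\in A$. There $q_A=y_A^2$, so $2\Delta_A=E_A$ is Cartier. Moreover,
\[
 x_a=1/y_A,\qquad x_i-x_a=-y_i/(1+y_Ay_i)\quad(i\in A).
\]
Thus $1/x_a$, the differences $x_i-x_a$ for $i\in A\setminus\{a\}$, and the $x_j$ for $j\notin A$ are local coordinates. It follows that $f$ has a pole of order $\deg_Af$ along $\Delta_A$, which gives the formula.

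Each summand is spanned by homogeneous polynomials. A form $f$ has multiplicity $\deg f-\deg_Af$ at $[e_A]$. So refining the grading by $\deg f$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Finite generation passes to the Veronese subalgebra belonging to a subgroup of the grading group. The ring $\mathcal R_n$ is such a subalgebra of $\mathcal R_{n+1}$, for the subgroup given by $k_{\{n+1\}}=0$ and $k_{A\cup\{n+1\}}=k_A$. So it suffices to treat $n=4$ and $n=5$.

For $n=4$ we blow up seven points in $\PP_2$. This gives a smooth rational surface with big anticanonical divisor, and such surfaces have finitely generated Cox rings \cite{TVV}.

For $n=5$, the points $[e_A]$ with $5\in A$ are the vertices $(\pm1,\pm1,\pm1)$ of a cube in suitable affine coordinates $y_1,y_2,y_3$. The Cox ring of the blow-up $Y$ of $\PP_3$ in these eight points is a Veronese subalgebra of $\mathcal R_5$. It is not finitely generated by Totaro's Mordell-Weil criterion \cite{To}. We include the argument for this case.

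The quadrics $y_i^2-1$ define a fibration $Y\to\PP_2$. Its generic fibre is the curve of genus one given by $y_i^2=1+\lambda_iu$ for $i=1,2,3$, with $\lambda_3=1$. This curve covers $y^2=\prod_i(1+\lambda_iu)$, and the eight base points go to $\pm P$, where $P=(0,1)$. Every elliptic curve with a point that is not $2$-torsion is a specialisation of the latter curve with the point $P$. So $P$ has infinite order, and the generic fibre has infinitely many rational points.

The closure $\Gamma\subseteq Y$ of such a point is contained in every effective divisor linearly equivalent to $\Gamma$, because distinct points on a curve of genus one are not linearly equivalent. Hence, in any system of homogeneous generators of the Cox ring, some member vanishes along $\Gamma$. As there are infinitely many $\Gamma$, the system is infinite.
\end{proof}

\section{Point configurations on \texorpdfstring{$\PP_d$}{Pd} and translations}\label{sec:Pd}

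We return to arbitrary $d$ and arbitrary characteristic, and prove Theorem~\ref{thm:C}. Lemma~\ref{lem:corner} gives a morphism
\[
 \delta=(\delta_{ij})\colon L\ \to\ P:=\prod_{i\ne j}\PP_d .
\]
Put $\delta_{ii}:=[1:0]$. A point of $P$ then consists of $n$ configurations $\delta_i:=(\delta_{ij})_{j\in N}\in\PP_d^n$. We regard a configuration as a point of $\oY$, up to the action of $H$, by lifting it to $\oX$ and applying $\kappa$. Let $\sigma_i$ be the orbit cone of $\delta_i$. Orbit cones can only grow in a neighbourhood of a point, so the subset $P'\subseteq P$ on which $\sigma_1,\ldots,\sigma_n$ cover $\Omega$ is open. Set $L':=\delta^{-1}(P')$. We call $[\tau:u]\in\PP_d(\OO)$ \emph{finite} if $\tau$ is a unit.

\begin{lemma}\label{lem:Lprime}
The open set $L'$ is the non-reductive GIT-limit, and $\delta\colon L'\to P'$ is a closed embedding.
\end{lemma}

\begin{proof}
The orbit cone of a configuration whose $j$-th point is finite contains $\lambda_j$. So Lemmas~\ref{lem:represent} and~\ref{lem:corner} give the following for every $\xi\in L(\OO)$.
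\begin{itemize}
\item[$(*)$] The configuration $\delta_j(\xi)$ represents $\xi$. Every configuration which represents $\xi$ and has finite $j$-th point is a translate of it.
\end{itemize}
Hence $L'$ lies in the non-reductive GIT-limit. Moreover, the proper map $L'\to P'$ is injective on $\OO$-valued points, so it is a closed embedding.

Conversely, let $\xi$ lie in the non-reductive GIT-limit and let $w$ be general. Then $\xi_w$ is the image of a configuration $x$ with $w$ in the interior of $\sigma(x)$. Some point $x_j$ is finite, as otherwise all generators of $R$ vanish at $x$. By Lemma~\ref{lem:represent} and $(*)$ we get $w\in\sigma_j$. So the closed cones $\sigma_j$ cover $\Omega$.
\end{proof}

\begin{construction}
Let $\pi=\{F_1,\ldots,F_k\}$ be a partition of $N$ with $2\le k\le d+1$. To ease notation assume $m\in F_m$ for $m\le k$. On $\PP_{d(k-1)}\times(\KK^d)^{n-k}$ take coordinates $[\tau:u_2:\ldots:u_k]$ and $a_{k+1},\ldots,a_n$, and set $u_1:=0$ and $a_1:=\ldots:=a_k:=0$. We identify the set $\tau\ne0$ with $V$ by $x_i=u_m/\tau+a_i$ for $i\in F_m$. Let $\Delta_\pi$ be the set on which $\tau=0$ and $u_2,\ldots,u_k$ are linearly independent. Then $W_\pi:=V\cup\Delta_\pi$ is open, and $\delta$ extends from $V$ to $W_\pi$ by
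\begin{equation}\label{eq:delta}
 \delta_{ij}=
 \begin{cases}
 [1:a_j-a_i]&\text{if }i,j\in F_m,\\
 [\tau:u_m-u_l+\tau(a_j-a_i)]&\text{if }i\in F_l,\ j\in F_m,\ l\ne m.
 \end{cases}
\end{equation}
This map is injective, because the directions of the edges determine a simplex up to translation and scaling.

On $\Delta_\pi$, the cone $\sigma_m$ contains $e_J$ whenever $J$ meets $F_m$ exactly once and each other block at most once. So it contains every $w\in\Omega$ for which $w(F_m)$ is maximal among the $w(F_l)$. Hence $W_\pi$ maps into $P'$. The maps $[\delta_i]_w$ now extend all the inclusions $V\subseteq X_w$, and we obtain a morphism $W_\pi\to L'$. For the partition with one block we set $W_\pi:=V$.
\end{construction}

\begin{proposition}\label{pro:factor}
Every $\xi\in L'(\OO)$ factors through some $W_\pi$.
\end{proposition}

\begin{proof}
By $(*)$, finiteness of $\delta_{ij}$ is an equivalence relation on $N$. Let $\pi$ be the resulting partition, and renumber so that $I:=\{1,\ldots,k\}$ is a set of representatives. The case $k=1$ is clear from $(*)$, so let $k\ge2$.

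For $m\in I$, the cone $\sigma_m\cap\QQ^I$ is generated by the $e_J$ with $m\in J\subseteq I$ for which the reductions of the $\delta_{mj}$, $j\in J$, are independent. In particular, $w_m$ is a largest coordinate on this cone. The cones $\sigma_1,\ldots,\sigma_k$ cover $\Omega$, so $e_I+\varepsilon e_m\in\sigma_m$ for all $\varepsilon>0$, and hence $e_I\in\sigma_m$. This forces $e_I$ itself to be one of the generators. We conclude that $k\le d+1$, and that for each $m\in I$ the reductions of the $\delta_{mj}$, $j\in I$, are independent.

If two configurations represent $\xi$, and each takes a unit value on some element of $R_w$, then their values on $R_w$ agree up to a common unit factor. Taking $w=e_i+e_j$, we see that for all $i\ne j$ the points $\delta_{ij}$ and $\delta_{ji}$ have lifts of the form $(\tau_{ij},u_{ij})$ and $(\tau_{ij},-u_{ij})$. For distinct $i,j,l\in I$ consider the vector-valued invariants
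\[
 \tau_l(\tau_iu_j-\tau_ju_i),\qquad \tau_j(\tau_iu_l-\tau_lu_i),\qquad
 \tau_i\,u_j\wedge u_l-\tau_j\,u_i\wedge u_l+\tau_l\,u_i\wedge u_j
\]
of degree $e_i+e_j+e_l$. Evaluate them at $\delta_i$ and at $\delta_j$. After rescaling the lift of $\delta_{jl}$ we obtain
\[
 \tau_{il}u_{ij}=\tau_{jl}u_{ij},\qquad
 \tau_{ij}u_{il}=\tau_{ij}u_{jl}+\tau_{jl}u_{ij},\qquad
 u_{ij}\wedge u_{il}=u_{ij}\wedge u_{jl}.
\]
The last equation gives $u_{il}=u_{jl}+\mu u_{ij}$. Here $\mu$ is a unit, since the reductions of $u_{il}$ and $u_{jl}$ are independent. Divide the lifts of $\delta_{il}$ and $\delta_{jl}$ by $\mu$. Then, for any given lift of $\delta_{ij}$, we have found lifts with
\begin{equation}\label{eq:triangle}
 u_{il}=u_{ij}+u_{jl},\qquad \tau_{ij}=\tau_{il}=\tau_{jl}.
\end{equation}

Fix a lift $(\tau,u_2)$ of $\delta_{12}$. Applying \eqref{eq:triangle} to $(1,2,l)$ gives $\delta_{1l}=[\tau:u_l]$ and $\delta_{2l}=[\tau:u_l-u_2]$. For distinct $l,m\ge3$ in $I$, the triple $(1,l,m)$ gives $\delta_{lm}=[\tau:\alpha u_m-u_l]$ with a unit $\alpha$. The triple $(2,l,m)$ shows that $\alpha u_m-u_l$ is a combination of $u_l-u_2$ and $u_m-u_2$. Since $u_2,u_l,u_m$ are part of a basis of $\OO^d$, this implies $\alpha=1$.

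So \eqref{eq:delta} holds for indices in $I$. Define $a_i$ by $\delta_{mi}=[1:a_i]$ for $i\in F_m$. Then $(*)$ and the relation between $\delta_{ij}$ and $\delta_{ji}$ give \eqref{eq:delta} for all indices. We have found a point of $W_\pi(\OO)$ with the same image in $P'$ as $\xi$, and Lemma~\ref{lem:Lprime} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
By Proposition~\ref{pro:factor} and Lemma~\ref{lem:retract}, the scheme $L'$ is smooth and contains $V$ as a dense subset. The injective birational morphisms $W_\pi\to L'$ are open embeddings by Zariski's Main Theorem, and they cover $L'$. The $\Delta_\pi$ are pairwise disjoint, because $\pi$ can be read off from $\delta$.

Let $\overline V$ be the closure of $V$ in $P$. By Lemma~\ref{lem:Lprime}, $L'$ is the open subset $\overline V\cap P'$ of $\overline V$. Finally, $\overline V$ is the closure of the graph of the rational maps $\delta_{ij}=[T_iT_j:T_iS_j-T_jS_i]$ on $\PP_d^{n-1}$, so it is the asserted blow-up.
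\end{proof}

The reason for Theorem~\ref{thm:C}(ii) is that the six directions spanned by four points in a plane satisfy a relation, which the transition maps do not impose.

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
First let $d=2$ and $n=4$. Choose six pairwise independent vectors $u_{ij}=-u_{ji}\in\KK^2$, and put $\delta_{ij}:=[0:u_{ij}]$. Let $y^i\in\oY$ be given by the configuration $\delta_i$. Let $y^0\in\oY$ be a point at which the four minors of size three are non-zero and all other generators vanish. It exists because $\oY$ contains the cone over $\mathrm{Gr}(3,4)$. The orbit cones of $y^1,\ldots,y^4,y^0$ are the five domains of linearity on $\Omega$ of the convex function
\[
 \max\big(w_1,\,w_2,\,w_3,\,w_4,\,w(N)/3\big).
\]
So any two of them meet in a common face. Up to symmetry these faces are
\begin{align*}
 \sigma(y^1)\cap\sigma(y^2)&=\cone(e_{\{1,2\}},\,e_{\{1,2,3\}},\,e_{\{1,2,4\}}),\\
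 \sigma(y^1)\cap\sigma(y^0)&=\cone(e_{\{1,2,3\}},\,e_{\{1,2,4\}},\,e_{\{1,3,4\}}).
\end{align*}
In each case the three degrees are linearly independent, and no other degree of a generator lies in the face. In each of the three degrees, the vectors of values of the generators at the two points are non-zero and proportional. Hence an element of $H$ makes all these values equal. For $w$ in the face, a monomial of degree $kw$ involving any other generator vanishes at both points. So the two points have the same image in $X_w$.

Consequently $y^0,\ldots,y^4$ define a point $\xi\in L$ with $\delta(\xi)=([0:u_{ij}])$. These points of $P$ form a six-dimensional family disjoint from $V$, whereas $\overline V\setminus V$ has dimension at most five. For a general choice of the $u_{ij}$, the point $\xi$ is therefore not in the closure of the open set $V$, and $L$ is reducible.

For general $d\ge2$ and $n\ge4$, extend the columns by zeros and repeat the fourth column. This induces a morphism between the two varieties $\oY$. Its comorphism maps the part of degree $w$ onto the part of degree $\overline w:=(w_1,w_2,w_3,w_4+\ldots+w_n)$, since a monomial is lifted by replacing each occurrence of the fourth column by a suitable copy. We obtain compatible morphisms $X_{\overline w}\to X_w$, and so $\xi$ gives a point $\xi'$ of the limit for $(d,n)$. Forgetting the extra points and coordinates defines a rational map between the two spaces $P$. It maps $V$ to $V$, is regular at $\delta(\xi')$, and sends this point to $\delta(\xi)$. Hence $\xi'$ is not in the closure of $V$ either.
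\end{proof}

\end{document}
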